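\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bx}{{\bf x}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\title[A short proof of Zakharov-Kuznetsov decay]{A short proof of local energy decay for large solutions of the Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mendez, Mu\~noz, Poblete and Pozo proved that the mass of an $L^2$ solution of the Zakharov-Kuznetsov equation, measured in suitable growing boxes, tends to zero along a sequence of times. We prove their theorem, for the whole range of boxes, by testing the equation on $[T,2T]$ against one compactly supported function that does not depend on time. The proof takes less than a page, uses only the Cauchy-Schwarz inequality, and replaces the logarithmic rate by a power rate. We also give short proofs of their results for $H^1$ data, in three dimensions, in far regions and for gKdV. In the $H^1$ case we remove an extra restriction on the shape of the boxes.
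\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the long time behavior of real-valued solutions of the Zakharov-Kuznetsov equation
\begin{equation}\label{ZK}
\partial_t u+\partial_x\Delta u+u\partial_x u=0, \tag{ZK}
\end{equation}
with $t\in\R$, $\bx=(x_1,\dots,x_d)=(x,x')\in\R\times\R^{d-1}$ and $d=2,3$. The equation was introduced in \cite{ZK} to describe waves in a magnetized plasma, and for $d=1$ it is the Korteweg-de Vries (KdV) equation. Data in $L^2$ or $H^1$ generate global solutions \cite{Fam,Kin,HK}. These conserve the mass and, in the $H^1$ case, the energy:
\[
\int u^2\dd\bx,\qquad \int\Big(\frac12|\nabla u|^2-\frac16u^3\Big)\dd\bx .
\]

Mendez, Mu\~noz, Poblete and Pozo \cite{MMPP} discovered that every such solution, however large, decays along a sequence of times in a growing region around the origin. Our purpose is to give a simpler proof of this fact. In two dimensions the region is
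\begin{equation}\label{Omega}
\Omega(t):=\big\{(x,y)\in\R^2:\ |x|<t^b,\ |y|<t^{br}\big\},\qquad \frac13<r<3,\quad 0<b<\frac2{3+r}.
\end{equation}
For these parameters the number
\begin{equation}\label{gamma}
\gamma:=\min\Big\{\frac{2-b(3+r)}3,\ \frac{b(3-r)}2,\ \frac{b(3r-1)}2\Big\}
\end{equation}
is positive.

\begin{thm}[$L^2$ decay in 2D]\label{T1}
Let $u\in C(\R;L^2(\R^2))$ solve \eqref{ZK}, with $M:=\sup_t\|u(t)\|_{L^2}<\infty$. Then, for all $T\ge1$,
\begin{equation}\label{average}
\frac1T\int_T^{2T}\!\!\int_{\Omega(t)}u^2\dd\bx\dd t\le C(M+M^2)\,T^{-\gamma}.
\end{equation}
Consequently
\begin{equation}\label{liminf}
\liminf_{t\to\infty}\int_{\Omega(t)}u^2(\bx,t)\dd\bx=0,
\end{equation}
and there are times $t_n\in[2^n,2^{n+1})$, $n\ge1$, and constants $C_0,C_1$ depending only on $M,b,r$, such that
\begin{equation}\label{rate}
\int_{\Omega(t_n)}u^2(\bx,t_n)\dd\bx\le\frac{C_1}{t_n^{\gamma}}\le\frac{C_0}{\ln^{\frac1b-1}(t_n)}.
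\end{equation}
\end{thm}

The main theorem of \cite{MMPP} consists of \eqref{liminf} and the logarithmic bound in \eqref{rate}, along some increasing sequence $t_n\to\infty$.

\begin{rem}
Summing \eqref{average} over dyadic $T$ gives $\int_1^\infty t^{\delta-1}\int_{\Omega(t)}u^2\dd\bx\dd t<\infty$ for all $\delta<\gamma$. This contains the key estimate of \cite{MMPP}, where the weight in time is $1/(t\ln t)$. By Chebyshev's inequality, \eqref{average} also shows that the local mass tends to zero outside a set of times of density zero. We do not settle the question, raised in \cite{MMPP}, of whether \eqref{liminf} is a true limit.
\end{rem}

For data of finite energy, the gradient decays in the same boxes.

\begin{thm}[$H^1$ decay in 2D]\label{T2}
Let $u$ be the solution of \eqref{ZK} with data $u_0\in H^1(\R^2)$, and let $\Omega(t)$ and $\gamma$ be given by \eqref{Omega} and \eqref{gamma}. Then, for all $T\ge1$,
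\begin{equation}\label{averageH1}
\frac1T\int_T^{2T}\!\!\int_{\Omega(t)}\big(u^2+|\nabla u|^2\big)\dd\bx\dd t\le C(\|u_0\|_{H^1})\,T^{-\gamma/2}.
\end{equation}
\end{thm}

Here and below, an averaged bound implies the analogues of \eqref{liminf} and \eqref{rate}. In \cite{MMPP} the gradient is treated only for $r>1$, which forces $b<\frac12$, and the authors leave open whether this condition can be removed. Theorem \ref{T2} shows that it can.

The argument also applies to the generalized KdV equations
\begin{equation}\label{gKdV}
\partial_tu+\partial_x(\partial_x^2u+u^p)=0,\qquad p=2,4,\quad x\in\R .
\end{equation}

\begin{thm}[Decay for gKdV]\label{T3}
Let $u$ be a solution of \eqref{gKdV} that is bounded and continuous in $t\in\R$ with values in $L^2\cap L^p$. If $0<b<\frac23$ and $0\le n<1-\frac b2$, there are $C,\gamma>0$ such that
\[
\frac1T\int_T^{2T}\!\!\int_{|x\pm t^n|<t^b}u^p\dd x\dd t\le CT^{-\gamma},\qquad T\ge1.
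\]
\end{thm}

By the conservation laws, this covers $L^2$ data for $p=2$ and $H^1$ data for $p=4$. In the second case the range in \cite{MMPP} is $b<\frac47$.

\medskip

We now describe the proof of Theorem \ref{T1} and what it owes to earlier work. The argument of \cite{MMPP} is based on a virial functional of the form
\begin{equation}\label{old}
\frac1{\eta(t)}\int u\,\Psi\Big(\frac x{\lambda(t)}\Big)\Phi\Big(\frac x{\lambda^q(t)}\Big)\Phi\Big(\frac y{\lambda^r(t)}\Big)\dd\bx,
\qquad \lambda(t)=\frac{t^b}{\ln t},\quad \eta(t)=t^{1-b}\ln^2t,
\end{equation}
where $\Psi$ is increasing, $\Phi$ decays exponentially and $q>1$. Its derivative is the local mass plus thirteen error integrals, each of which has to be absorbed or shown to be integrable in time.

We keep two ideas from that proof. The first, used for KdV by Mu\~noz and Ponce \cite{MP}, is that pairing $u$ with a weight increasing in $x$ turns the nonlinearity into a local mass. The second, due to \cite{MMPP}, is to bring the weight back to zero on a longer scale, so that it lies in $L^2$.

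The simplification comes from two changes. First, we work on one time interval at a time and freeze the weight there. No scale is ever differentiated, and the factor $\eta$, the logarithms and the absorption step disappear. Second, we do not multiply by a cutoff in $x$. We prescribe the $x$-derivative of the weight to be
\[
w(x,x')-K^{-1}w(x/K,x'),
\]
where $w$ is a bump function and $K$ is large. The two terms have the same integral in $x$, so the weight has compact support, and there are no cross terms. Three errors remain, each bounded directly by the $L^2$ norm of $u$.

\medskip

The resulting inequality (Lemma \ref{key}) holds for any box, on any time interval and in any dimension. It therefore handles three dimensions and moving boxes with no further virial computation. Given $b_j>0$, $m_j\ge0$ and $\sigma_j\in\{-1,0,1\}$, put $\beta:=b_1+\dots+b_d$ and
\begin{equation}\label{OmegaG}
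\Omega(t):=\big\{\bx\in\R^d:\ |x_j-\sigma_jt^{m_j}|<t^{b_j},\ 1\le j\le d\big\}.
\end{equation}
We assume that
\begin{equation}\label{cond}
2b_1+\beta<2,\qquad \beta<4b_j,\qquad m_j<1+b_j-b_1-\frac\beta2\qquad(1\le j\le d).
\end{equation}

\begin{thm}[The 3D and non-centered cases]\label{T4}
Let $d=2,3$ and let $\Omega(t)$ satisfy \eqref{OmegaG}--\eqref{cond}. There is $\gamma>0$ such that \eqref{average} holds for every bounded solution $u\in C(\R;L^2(\R^d))$ of \eqref{ZK}, and \eqref{averageH1} holds for the solution with any data $u_0\in H^1(\R^d)$.
\end{thm}

\begin{rem}
For a centered box in $\R^3$, take $\sigma_j=m_j=0$ and $(b_1,b_2,b_3)=(b,br_1,br_2)$. Then \eqref{cond} reads
\[
b<\frac2{3+r_1+r_2},\qquad r_1+r_2<3,\qquad 1+r_2<3r_1,\qquad 1+r_1<3r_2 .
\]
These are the conditions of \cite{MMPP}, without the requirement $r_1,r_2>1$ made there for the gradient. For $d=2$ and $(b_1,b_2)=(b,br)$ we recover the whole non-centered range of \cite{MMPP}, namely $m_1<1-\frac b2(1+r)$ and $m_2<1-\frac b2(3-r)$.
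\end{rem}

The remaining theorem of \cite{MMPP} gives decay of the mass in the bands $|x_j|\sim t^p\ln^{1+\epsilon}t$, with $p\ge1$ and $\epsilon>0$. It is contained in the next statement, which follows from a standard cutoff argument and is included for completeness.

\begin{thm}[Decay in far regions]\label{T5}
Let $d=2,3$ and let $u$ be the solution of \eqref{ZK} with data $u_0\in H^1(\R^d)$. If $\rho(t)/t\to\infty$, then
\[
\lim_{t\to\infty}\int_{|\bx|\ge\rho(t)}u^2(\bx,t)\dd\bx=0 .
\]
\end{thm}

\subsection{A brief account of related work}

Mu\~noz and Ponce \cite{MP} proved local decay for solutions of KdV type equations that stay bounded in $L^1$. The functional \eqref{old} removed that hypothesis, and the method was then adapted to the Kadomtsev-Petviashvili equations \cite{KP}, to the Benjamin-Ono equation \cite{FLMP} and, recently, to KdV on a graph \cite{CDN}; see also the survey \cite{Mu}. All the versions known to us retain the time-dependent scales and the logarithmic corrections.

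Testing an equation against a rescaled cutoff, in order to exploit the sign of the nonlinearity, is the test function method of Mitidieri and Pokhozhaev \cite{MiPo}. It has been used to prove nonexistence of global solutions for KdV \cite{Po} and for equations of ZK type \cite{KSY}. Lemma \ref{key} can be read as the virial argument of \cite{MMPP} carried out in that style.

For the gradient we use the classical local smoothing argument of Kato \cite{Kato} (see \cite{Fam} for ZK). It is applied to the mass in \cite{MMPP}. We apply it to the energy and then interpolate, and this is what removes the condition $r>1$.

\subsection*{Organization of this paper}
Section \ref{S2} fixes the notion of solution and the weights. Theorem \ref{T1} is proved in Section \ref{S3}, using only \eqref{weak} and \eqref{Dw}. Sections \ref{S4}, \ref{S5} and \ref{S6} treat the gradient, the general boxes and the far regions. Section \ref{S7} treats gKdV.

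\section{Preliminaries}\label{S2}

Integrals without a domain are taken over $\R^d$, and we usually omit $\mathrm d\bx$ and $\mathrm dt$. Constants $C$ may depend on $d$ and on the exponents defining $\Omega(t)$. When $H^1$ data are considered, they may also depend on an upper bound for $\|u_0\|_{H^1}$.

\subsection{Solutions}\label{sol}
For $u\in C(\R;L^2)$, equation \eqref{ZK} is understood in the sense of distributions, with $u\partial_xu=\frac12\partial_x(u^2)$. Thus, for every $\psi\in C_c^\infty(\R^d)$,
\begin{equation}\label{weak}
\ddt\int u\psi=\int u\,\Delta\partial_x\psi+\frac12\int u^2\,\partial_x\psi .
\end{equation}
The right side is continuous in $t$, so the derivative is a classical one. Our $L^2$ results use only \eqref{weak} and the bound $\|u(t)\|_{L^2}\le M$.

For the $H^1$ results we also use global well-posedness (\cite{Fam} for $d=2$, and \cite{HK,MoPi} for $d=3$) in the following form. The map $u_0\mapsto u$ is continuous from $H^1$ to $C(I;H^1)$ for each compact interval $I$, and data in $H^\infty=\bigcap_kH^k$ give solutions that are continuous in time with values in every $H^k$. By the conservation laws and the Gagliardo-Nirenberg and Sobolev inequalities,
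\begin{equation}\label{apriori}
\sup_t\big(\|u(t)\|_{H^1}+\|u(t)\|_{L^3}+\|u(t)\|_{L^4}\big)\le C .
\end{equation}

\subsection{Weight functions}
A \emph{box} $R$ with half-sides $L_1,\dots,L_d$ is a translate of $\prod_j(-L_j,L_j)$. We write $V:=L_1\cdots L_d$, and $2R$ is the concentric box with half-sides $2L_j$. Fix $\phi\in C_c^\infty((-2,2))$ with $0\le\phi\le1$ and $\phi=1$ on $[-1,1]$. The \emph{weight} of a box $R$ centered at the origin is
\[
w(\bx):=\prod_{j=1}^d\phi(x_j/L_j).
\]
It equals $1$ on $R$ and is supported in $2R$. By scaling,
\begin{equation}\label{Dw}
\|\Delta w\|_{L^2}\le C\sqrt V\,\sum_jL_j^{-2}.
\end{equation}

\section{$L^2$ decay in 2D. Proof of Theorem \ref{T1}}\label{S3}

The theorem is a consequence of the following inequality.

\begin{lem}\label{key}
Let $u\in C(\R;L^2(\R^d))$ solve \eqref{ZK}, with $\|u(t)\|_{L^2}\le M$ for all $t$. For every time interval $I$ of length $\tau>0$, every box $R$ and every $K\ge1$,
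\begin{equation}\label{keyineq}
\frac1\tau\int_I\int_Ru^2\le\frac{M^2}K+CM\sqrt V\Big(\frac{\sqrt K\,L_1}\tau+\sum_jL_j^{-2}\Big),
\end{equation}
where $C$ depends only on $d$.
\end{lem}

\subsection{Proof of Theorem \ref{T1} from the lemma}\label{end}
Take $I=[T,2T]$ and $R=\Omega(2T)$, which contains $\Omega(t)$ for all $t\in I$. Then $L_1=(2T)^b$ and $L_2=(2T)^{br}$. With $\kappa:=2-b(3+r)>0$, the right side of \eqref{keyineq} is at most
\[
\frac{M^2}K+CM\Big(\sqrt K\,T^{-\kappa/2}+T^{-b(3-r)/2}+T^{-b(3r-1)/2}\Big).
\]
The choice $K=T^{\kappa/3}$ gives \eqref{average}.

For $T=2^n$, pick $t_n\in[2^n,2^{n+1})$ at which $\int_{\Omega(t)}u^2$ does not exceed its average over this interval. This gives the first inequality in \eqref{rate}, and hence \eqref{liminf}. The second inequality holds because $t^{-\gamma}\ln^{\frac1b-1}t$ is bounded on $[2,\infty)$. \qed

\subsection{Proof of Lemma \ref{key}}\label{pfkey}
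By translation invariance we may center $R$ at the origin. Let $w$ be its weight, and set
\[
w_K(x,x'):=\frac1K\,w\Big(\frac xK,x'\Big),\qquad \psi(x,x'):=\int_{x/K}^xw(s,x')\dd s,
\qquad\text{so that}\quad\partial_x\psi=w-w_K.
\]
The function $\psi$ is smooth, $|\psi|\le2L_1$, and $\psi$ vanishes unless $|x|\le2KL_1$ and $|x_j|\le2L_j$ for $j\ge2$. Moreover, $Kw_K$ is the weight of the box with half-sides $KL_1,L_2,\dots,L_d$, so \eqref{Dw} applies to it as well. Since $K\ge1$, we obtain
\begin{equation}\label{three}
0\le w_K\le\frac1K,\qquad \|\psi\|_{L^2}\le CL_1\sqrt{KV},\qquad \|\Delta(w-w_K)\|_{L^2}\le C\sqrt V\sum_jL_j^{-2}.
\end{equation}
By \eqref{weak},
\[
\int_Ru^2\le\int u^2w=\int u^2w_K+2\,\ddt\int u\psi-2\int u\,\Delta(w-w_K).
\]
Average over $I$. By the Cauchy-Schwarz inequality, the three terms on the right contribute at most
\[
M^2\|w_K\|_{L^\infty},\qquad \frac{4M}\tau\|\psi\|_{L^2},\qquad 2M\|\Delta(w-w_K)\|_{L^2},
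\]
respectively. Now \eqref{three} gives \eqref{keyineq}. \qed

\section{Decay of the gradient. Proof of Theorem \ref{T2}}\label{S4}

On average in time, the local mass controls the gradient, whatever the shape of the box.

\begin{lem}\label{grad}
Let $d=2,3$ and let $u$ be the solution of \eqref{ZK} with data $u_0\in H^1(\R^d)$. For every time interval $I$ of length $\tau>0$ and every box $R$ with all $L_j\ge1$,
\begin{equation}\label{gradineq}
\frac1\tau\int_I\int_R|\nabla u|^2\le C\Big(1+\frac{L_1}\tau\Big)^{1/2}\Big(\frac1\tau\int_I\int_{2R}u^2\Big)^{1/2}.
\end{equation}
\end{lem}

To deduce Theorem \ref{T2}, take $I=[T,2T]$ and $R=\Omega(2T)$, so that $L_1\le2\tau$. The computation in Subsection \ref{end}, applied to $2R$, gives $\frac1\tau\int_I\int_{2R}u^2\le CT^{-\gamma}$. Together with \eqref{gradineq}, this proves \eqref{averageH1}.

\begin{proof}[Proof of Lemma \ref{grad}]
Both sides of \eqref{gradineq} are continuous on $C(\bar I;H^1)$, so by Subsection \ref{sol} we may assume that $u_0\in H^\infty$. Center $R$ at the origin, let $w$ be its weight, and put $a(x):=\int_0^x\phi(s/L_1)\dd s$. Then
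\[
|a|\le2L_1,\qquad 0\le w\le a'\le1,\qquad |a'''|+|\Delta w|\le C .
\]
Write $F:=\Delta u+\frac12u^2$ and $e:=\frac12|\nabla u|^2-\frac16u^3$. We have $u_t=-F_x$ and $e_t=\operatorname{div}(u_t\nabla u)-Fu_t$. Integrating by parts,
\begin{align*}
\ddt\int ae&=-\frac12\int a'F^2+\int a'u_xF_x\\
&=-\int a'\Big(\frac12F^2+|\nabla u_x|^2+\frac12u^2u_{xx}\Big)+\int a'''\Big(\frac12u_x^2+\frac16u^3\Big).
\end{align*}
Pointwise, $\frac12F^2\ge\frac14(\Delta u)^2-\frac18u^4$ and $|\nabla u_x|^2+\frac12u^2u_{xx}\ge-\frac1{16}u^4$. Hence, by \eqref{apriori},
\[
\frac14\int w(\Delta u)^2\le C-\ddt\int ae,\qquad \Big|\int ae\Big|\le CL_1,
\]
and therefore
\begin{equation}\label{smooth}
\frac1\tau\int_I\int w(\Delta u)^2\le C\Big(1+\frac{L_1}\tau\Big).
\end{equation}
On the other hand, at each time,
\[
\int w|\nabla u|^2=-\int wu\,\Delta u+\frac12\int u^2\Delta w\le\|u\|_{L^2(2R)}\big(\|\sqrt w\,\Delta u\|_{L^2}+C\big).
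\]
Averaging over $I$ and using the Cauchy-Schwarz inequality and \eqref{smooth}, we obtain \eqref{gradineq}.
\end{proof}

\section{The 3D and non-centered cases. Proof of Theorem \ref{T4}}\label{S5}

We apply the two lemmas on time intervals so short that $\Omega(t)$ moves by at most a fixed multiple of its size. Set
\[
\theta:=\min\Big\{1,\ \min_j(1+b_j-m_j)\Big\},\qquad \kappa:=2\theta-2b_1-\beta,\qquad
\gamma:=\min\Big\{\frac\kappa3,\ \min_j\Big(2b_j-\frac\beta2\Big)\Big\}.
\]
By \eqref{cond}, $\kappa$ and $\gamma$ are positive. In particular $b_1<\theta\le1$.

Divide $[T,2T]$ into $\lceil T^{1-\theta}\rceil$ intervals $I$ of equal length $\tau$, so that $\frac12T^\theta\le\tau\le T^\theta$. On each of them, $t^{m_j}$ varies by at most $CT^{m_j-1+\theta}\le CT^{b_j}$. Hence all the sets $\Omega(t)$, $t\in I$, lie in one box $R_I$ with half-sides $L_j=C_*T^{b_j}$, where $C_*\ge1$ depends only on the exponents. Lemma \ref{key}, with $K=T^{\kappa/3}$, gives
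\[
\frac1\tau\int_I\int_{2R_I}u^2\le\frac{M^2}K+CM\Big(\sqrt K\,T^{-\kappa/2}+\sum_jT^{\beta/2-2b_j}\Big)\le C(M+M^2)T^{-\gamma}.
\]
If $u_0\in H^1$, then Lemma \ref{grad} and the bound $L_1\le C\tau$ also give $\frac1\tau\int_I\int_{R_I}|\nabla u|^2\le CT^{-\gamma/2}$. Taking the mean over the intervals $I$ yields \eqref{average} and \eqref{averageH1}. \qed

\section{Decay in far regions. Proof of Theorem \ref{T5}}\label{S6}

Fix $\rho\ge1$ and let $a(\bx):=1-\phi(2|\bx|/\rho)$. For $u_0\in H^\infty$, integration by parts gives
\[
\ddt\int au^2=-\int\big(a_x|\nabla u|^2+2u_x\nabla u\cdot\nabla a\big)+\int u^2\Delta a_x+\frac23\int a_xu^3 .
\]
By \eqref{apriori}, the right side is at most $C/\rho$. Thus, for $t\ge0$,
\[
\int_{|\bx|\ge\rho}u^2(t)\le\int_{|\bx|\ge\rho/2}u_0^2+\frac{Ct}\rho .
\]
This extends to $u_0\in H^1$ by continuous dependence. Take $\rho=\rho(t)$ and let $t\to\infty$. \qed

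\section{The gKdV case. Proof of Theorem \ref{T3}}\label{S7}

For \eqref{gKdV}, identity \eqref{weak} becomes $\ddt\int u\psi=\int u\psi'''+\int u^p\psi'$. With the functions $w$, $w_K$ and $\psi$ of Subsection \ref{pfkey} for $d=1$, and since $p$ is even,
\[
\int_Ru^p\le\int u^pw=\int u^pw_K+\ddt\int u\psi-\int u\,(w-w_K)''.
\]
Averaging over $I$ and using \eqref{three}, we obtain \eqref{keyineq} with $u^p$ in place of $u^2$ and $\sup_t\|u(t)\|_{L^p}^p$ in place of $M^2$. For $d=1$, $b_1=\beta=b$ and $m_1=n$, conditions \eqref{cond} reduce to $b<\frac23$ and $n<1-\frac b2$. The subdivision of $[T,2T]$ in Section \ref{S5} then gives the stated bound. \qed

\end{document}
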